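\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\No}{\mathsf{No}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Pincherle realisers and finite sub-coverings]{Pincherle realisers need not compute finite sub-coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a covering of Cantor space, a \emph{Pincherle realiser} returns a bound for a finite sub-covering, while a \emph{special fan functional} returns the sub-covering itself. Normann and Sanders conjectured that some Pincherle realiser computes no special fan functional, in the sense of Kleene's S1-S9. We prove this conjecture in a strong form: the quantifier $\exists^2$ may be added, the realiser may even list the neighbourhoods of a finite sub-covering, and the failure occurs at a single arithmetical covering. This follows from a basis theorem for a large class of type three functionals with numerical values: they can be chosen to compute no member of a given $\Pi^1_1$-set without hyperarithmetical members.
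\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bounds versus witnesses}
The compactness of Cantor space $C=2^\N$ can be given computational content in several ways. Any $G:C\to\N$ assigns to $f\in C$ the neighbourhood $[\overline fG(f)]$ of all sequences sharing the first $G(f)$ bits of $f$. A \emph{finite sub-covering for $G$} is a list $f_0,\dots,f_k\in C$ whose neighbourhoods cover $C$. Consider the following functionals, each defined for all $G$.
\begin{enumerate}
\item[(a)] A \emph{special fan functional} $\Theta$ returns a finite sub-covering for $G$ (\cite{NS1,NS2}).
\item[(b)] A \emph{weak Heine-Borel realiser} $\theta$ returns the strings $\overline{f_i}G(f_i)$ of some finite sub-covering, without the points $f_i$ (\cite[\S6]{No}).
\item[(c)] A \emph{Pincherle realiser} (PR) $M$ returns a common upper bound for all $F:C\to\N$ such that $F(g)\leq G(f)$ whenever $g\in[\overline fG(f)]$ (\cite{NS3}).
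\end{enumerate}
Clearly any $\Theta$ computes some $\theta$, and the length of the longest string in $\theta(G)$ defines a PR. This paper shows that there is in general no way back from (b) or (c) to (a).

\subsection{Questions concerning Pincherle realisers}
First of all, Normann and Sanders show in \cite[\S3.1]{NS3} that PRs behave much like special fan functionals. No PR is computable in a type two functional. Together with $\exists^2$, every PR separates disjoint $\Pi^1_1$-sets and performs transfinite recursion along any well-ordering of $\N$. They nonetheless conjecture that some PR computes no special fan functional (\cite[Conjecture 3.10]{NS3}). To our knowledge, this has remained open.

Secondly, Normann later showed that every PR computes non-monotone induction, and hence a special fan functional, when combined with the Suslin functional (\cite[\S6]{No}). Thus no proof of the conjecture can relativise to all type two functionals. In \cite{NS2}, the measure-theoretic \emph{weak fan functionals} are separated from special ones by finding an instance that, with $\exists^2$, computes only hyperarithmetical reals. By the separation property just mentioned, no PR is that weak.

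Thirdly, any $\Theta$ with $\exists^2$ solves \emph{two-sided} transfinite recursion: given a linear ordering, it finds a jump hierarchy or a descending sequence (see \cite[\S3.2]{NS3}, and \cite{Goh} for the Weihrauch degree of this problem). This suggests the following questions.
\begin{enumerate}
\item[(Q1)] Does every PR compute a special fan functional, given $\exists^2$?
\item[(Q2)] Does every PR solve two-sided transfinite recursion, given $\exists^2$?
\item[(Q3)] For which $\Pi^1_1$-sets does every PR compute a member, given $\exists^2$?
\end{enumerate}

\subsection{Answers regarding Pincherle realisers}
We use only two features of (b): the output is a number, and its correctness is witnessed by countably many values of the input.

\begin{defi}\label{problem}
Let $R\subseteq(\N^\N)^\N\times\N^\N\times\N$ be $\Sigma^1_1$. A number $n$ is a \emph{solution} for a partial functional $F$ from $\N^\N$ to $\N$ if $R((f_i)_i,\lambda i.F(f_i),n)$ holds for some sequence $(f_i)_i$ in the domain of $F$. We call $R$ a \emph{numerical problem} if every total $F$ has a solution. A \emph{realiser} for $R$ is a type three functional sending every total $F$ to a solution.
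\end{defi}

\begin{thm}[Basis theorem]\label{basis}
Let $R$ be a numerical problem and let $B\subseteq\N^\N$ be a $\Pi^1_1$-set without hyperarithmetical members. There is a realiser $\Phi$ for $R$ such that no member of $B$ is computable in $\Phi$ and $\exists^2$.
\end{thm}

\begin{thm}\label{main}
There are an arithmetical $G_0:C\to\N$, a weak Heine-Borel realiser $\theta_0$, and a PR $M_0$ computable in $\theta_0$, such that the following hold.
\begin{enumerate}
\item No finite sub-covering for $G_0$ is computable in $\theta_0$ and $\exists^2$. Hence no special fan functional is computable in $\theta_0$ and $\exists^2$, nor in $M_0$ and $\exists^2$.
\item Some computable linear ordering has neither a jump hierarchy nor an infinite descending sequence computable in $\theta_0$ and $\exists^2$.
\end{enumerate}
\end{thm}
We thus obtain the following answers.
\begin{enumerate}
\item[(A1)] No. In particular, the conjecture of Normann and Sanders is true.
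\item[(A2)] No. The reals computable in $M_0$ and $\exists^2$ do not even satisfy $\ATR_0$.
\item[(A3)] Exactly those with a hyperarithmetical member.
\end{enumerate}
Remark \ref{sharp} explains in which respects these results are optimal.

The closest second-order result known to us is due to Angl\`es d'Auriac and Kihara \cite{AK}. Using pseudo-hierarchies, they show that parallelised $\Sigma^1_1$-choice on $\N$ is strictly Weihrauch below closed choice on $\N^\N$. That concerns one round of queries, made via codes. Here the queries may be nested to transfinite depth, with arbitrary real parameters, and two programs for the same functional must receive the same answer. Section \ref{local} deals with these difficulties by showing that the requirements on a realiser can be met simultaneously once they can be met one at a time. Section \ref{realisers} combines this with two overspill arguments.

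Finally, several of our tools are adapted from the literature. Lemma \ref{compact} is a form of Kreisel-Barwise compactness (\cite{Ba}). Lemma \ref{key} is modelled on Harrington's proof of Silver's theorem via Gandy-Harrington forcing (see \cite{Mi}). The invariant separation argument in Lemma \ref{low} is standard (see \cite{HKL}). Non-standard models were already used in \cite{NS2} to find a special fan functional that does not compute the Suslin functional.

\section{Preliminaries}
We work in $\ZFC$. A \emph{real} is a member of $\N^\N$, and countable objects are coded by reals.

\subsection{Higher-order computability theory}
Computability for functionals refers to Kleene's S1-S9, and $\exists^2$ decides whether a real has a zero. We freely use the recursion theorem and the transitivity of computability among total functionals. We also use the following facts for $H$ of type two (see \cite{LN,Sa}).
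\begin{enumerate}
\item[(K1)] Let $X$ be a set of reals closed under computability in $H$, $\exists^2$, and finitely many of its members. If $H'$ agrees with $H$ on $X$, then $(H,\exists^2)$ and $(H',\exists^2)$ have the same terminating computations on arguments from $X$, with the same values.
\item[(K2)] If $H$ is $\Delta^1_1(v)$, then the relation $\{e\}(H,\exists^2,\vec f,\vec a)=m$ is $\Pi^1_1(v)$, uniformly. Every $\Pi^1_1$-relation is semi-computable in $\exists^2$.
\item[(K3)] (Gandy selection) If $S(n,\vec f\,)$ is semi-computable in $H$ and $\exists^2$, there is an algorithm, uniform in $H$, that finds $n$ with $S(n,\vec f\,)$ if there is one, and diverges otherwise.
\end{enumerate}

\subsection{Effective descriptive set theory}
We need the following (see \cite{Ha,Mo,Sa}).
\begin{enumerate}
\item[(D1)] Disjoint $\Sigma^1_1$-sets are separated by a $\Delta^1_1$-set. A $\Pi^1_1$-relation $S$ satisfying $(\forall u)(\exists n\in\N)S(u,n)$ has a $\Delta^1_1$ choice function. Both hold effectively in the indices.
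\item[(D2)] (Gandy) Every non-empty $\Sigma^1_1$-set has a member in which Kleene's $\mathcal O$ is not hyperarithmetical.
\item[(D3)] (Harrison) There is a computable linear ordering $\prec$ of $\N$ without hyperarithmetical descending sequences whose well-founded part has type $\omega_1^{\mathrm{CK}}$ and is not $\Sigma^1_1$.
\end{enumerate}
Fix such an ordering. Its elements are called \emph{levels}. We denote them by Greek letters, compare them using $<$, and write $0$ for the least one. A level is \emph{well-founded} if it lies in the well-founded part, and \emph{ill-founded} otherwise. There is no least ill-founded level.

\section{A local-to-global principle for realisers}\label{local}
Fix a numerical problem $R$. We introduce approximations to realisers for $R$, with a global notion of correctness (being a \emph{model}) and a local one (being \emph{coherent}). Our goal is Corollary \ref{global}, which passes from the latter to the former.

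\subsection{Diagrams}
Let $\xi$ be a level. A \emph{$\xi$-diagram} $V$ consists of a non-empty set $|V|$ of reals and a function
\[
V:\{\eta:\eta<\xi\}\times|V|\to\N
\]
such that $|V|$ contains every real computable in $V$, $\exists^2$, and finitely many members of $|V|$. Here $V$ is regarded as a type two functional that vanishes outside its domain. We call $V$ \emph{total} if $|V|=\N^\N$.

For $\eta\leq\xi$, the \emph{reduct} $V\rs\eta$ is the $\eta$-diagram with the same reals and the same values below $\eta$. For two $\xi$-diagrams, $V\subseteq W$ (`$W$ extends $V$') means that $|V|\subseteq|W|$ and the values agree. For $z\in|V|$, let $\gen z_V$ be the countable subdiagram whose reals are those computable in $V,\exists^2,z$. By (K1), it is unchanged if we extend $V$.

An \emph{item} of $V$, of \emph{level} $\eta\leq\xi$, is a pair $s=(\eta,x)$ with $x\in|V|$. It is a program for the partial functional
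\[
F^V_s(g)\simeq\{x(0)\}(V\rs\eta,\exists^2,\lambda n.x(n+1),g)\qquad(g\in|V|).
\]
If $\eta<\xi$, we think of $V(s)$ as the answer of a realiser to this program. An \emph{assertion} about $V$ has one of the following two forms, where $s,t$ are items of $V$.
\begin{itemize}
\item $s\equiv t$. This is \emph{true in $V$} if $F^V_s$ and $F^V_t$ are total on $|V|$ and equal.
\item $\No(t,n)$. This is \emph{true in $V$} if $F_t^V$ is total on $|V|$ and $n$ is not a solution for it.
\end{itemize}
An assertion that is false in $V$ is false in every extension of $V$, and also in some countable subdiagram of $V$. For items of level below $\xi$, we say that $V$ \emph{respects} $s\equiv t$ if $V(s)=V(t)$, and that it \emph{respects} $\No(t,n)$ if $V(t)\neq n$.

\begin{defi}
A $\xi$-diagram is a \emph{model} if it respects every assertion that is true in it and concerns items of level below $\xi$.
\end{defi}

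A countable diagram is coded by a list of its reals, possibly with repetitions, together with its values. By (K2), truth of an assertion is $\Pi^1_1$ in the code, while being a code for a $\xi$-diagram, or for a model, is $\Sigma^1_1$ uniformly in $\xi$. We write $\gen s_V$ and $\gen P_V$ for the subdiagrams generated by the reals in an item $s$ or an assertion $P$.

\begin{defi}
The following notions are defined by recursion on well-founded levels. An $\eta$-diagram $V$ \emph{forces} an assertion $P$ about $V$, written $V\Vdash P$, if $P$ is true in every coherent $\eta$-diagram extending $\gen P_V$. A $\xi$-diagram $V$ is \emph{coherent} if, for every $\eta<\xi$, it respects all assertions forced by $V\rs\eta$.
\end{defi}

\emph{For the rest of Section \ref{local}, all levels are well-founded.} It suffices to consider countable extensions in the definition of forcing. Forcing is also local: if $V\subseteq W$ and $P$ is about $V$, then $V\Vdash P$ if and only if $W\Vdash P$.

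\begin{lem}\label{sigma}
Reducts, subdiagrams, and increasing unions of coherent diagrams are coherent. There is a $\Sigma^1_1$-relation that, for well-founded $\xi$, holds of $(\xi,v)$ exactly when $v$ codes a coherent $\xi$-diagram.
\end{lem}
\begin{proof}
The first part follows from locality. A countable $\xi$-diagram $V$ is coherent if and only if, for all $\eta<\xi$ and each of the countably many assertions $P$ about $V\rs\eta$, either $V$ respects $P$, or $P$ is false in some countable coherent $\eta$-diagram extending $\gen P_{V\rs\eta}$. Membership of $\gen P_{V\rs\eta}$ is $\Pi^1_1$, so extending it is a $\Sigma^1_1$-condition. We thus have a $\Sigma^1_1$-description in which coherence occurs positively and at lower levels only. The recursion theorem yields a $\Sigma^1_1$-relation satisfying it, and this relation is correct by induction on $\xi$.
\end{proof}

\subsection{A compactness lemma}
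Let $X=\gen z_X$ be a $\xi$-diagram generated by one real. By \emph{$X$-computable} we mean computable in $X,\exists^2,z$. A set is \emph{$X$-analytic} if it is presented as $\bigcap_{j\in J}A_j$, where $J\subseteq\N$ is non-empty and $X$-semi-computable, and the $A_j$ are analytic sets with codes that are $X$-computable uniformly in $j\in J$. An \emph{approximation} to this set is a set $\bigcap_nA_{j_n}$, where $(j_n)_n$ is an $X$-computable sequence in $J$. Approximations are analytic with codes in $|X|$, and the set of their indices is $X$-semi-computable.

\begin{lem}\label{compact}
An $X$-analytic set is non-empty if all its approximations are.
\end{lem}
\begin{proof}
Call an analytic set with a code in $|X|$ \emph{large} if it meets every approximation. The whole space is large, and if $A$ is large, so is $A\cap A_j$ for $j\in J$. If $\bigcup_nD_n$ is large and the sequence $(D_n)_n$ of analytic sets has a code in $|X|$, then some $D_n$ is large. Indeed, otherwise (K2) and (K3) let us $X$-compute for each $n$ an approximation disjoint from $D_n$, and the intersection of these is an approximation disjoint from $\bigcup_nD_n$.

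Now list $J$ as $j_0,j_1,\dots$ and write $A_{j_i}$ as the projection of $[T_i]$ for a tree $T_i\in|X|$. By the above, we can choose sequences $\sigma_k$ and $\tau_{k,i}$ ($i<k$) of length $k$, increasing in $k$, such that each set
\[
\{x\supset\sigma_k:(\forall i<k)(\exists w\supset\tau_{k,i})\,(x,w)\in[T_i]\}
\]
is large. Then $\bigcup_k\sigma_k$ lies in every $A_j$.
\end{proof}

A \emph{piece} is a real $d$ coding a sequence of reals $x_i$ together with values for all $(\eta,x_i)$ with $\eta<\xi$. We write $d\subseteq V$ if all $x_i$ are in $|V|$ and the values agree. The set $\Ext(X)$ of codes for coherent extensions of $X$ is $X$-analytic: it is the intersection, over all $X$-computable pieces $d\subseteq X$, of the sets of codes for coherent $V\supseteq d$. Each approximation to $\Ext(X)$ is given by a single such piece.

\subsection{Amalgamation}
The following theorem is the technical core of the paper.

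\begin{thm}\label{amal}
The following hold for every well-founded $\xi$.
\begin{enumerate}
\item[(a)] Let $V$ be a countable coherent $\xi$-diagram, $\zeta\leq\xi$, and $U\supseteq V\rs\zeta$ a total coherent $\zeta$-diagram. There is a total coherent $H\supseteq V$ with $H\rs\zeta=U$.
\item[(b)] Let $Y$ be a countable coherent $\xi$-diagram, $X=\gen z_Y$, and $Q\subseteq\Ext(X)$ a non-empty $X$-analytic set. Then $Y$ and some member of $Q$ have a common coherent extension.
\item[(c)] Let $Y$ be a coherent $\xi$-diagram with $Y\Vdash s\equiv y$, where $y$ has level $\zeta<\xi$. Then $Y\Vdash s\equiv c$ for some item $c$ of $\gen s_Y$ of level $\zeta$.
\end{enumerate}
\end{thm}

The proof is by induction on $\xi$, and subscripts indicate the level at which a part is used. Taking $\zeta=0$ in (a) shows that countable coherent diagrams have total coherent extensions. We record three further consequences.
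\begin{enumerate}
\item[(d)] \emph{Assume $\mathrm{(b)}_\xi$. A countable coherent $\xi$-diagram $Y$ forces $P$ if and only if $P$ is true in all coherent extensions of $Y$.}

For the non-trivial direction, apply (b) to the members of $\Ext(\gen P_Y)$ in which $P$ is false. It follows that in any coherent $\xi$-diagram, forced equality is symmetric and transitive, and if $s\equiv t$ and $\No(t,n)$ are forced, then so is $\No(s,n)$.

\item[(e)] \emph{Let $\zeta<\xi$ and assume $\mathrm{(a)}_\xi$, $\mathrm{(a)}_\zeta$, $\mathrm{(b)}_\zeta$. Let $Y$ be a countable coherent $\xi$-diagram. If an assertion $P$ about $Y\rs\zeta$ is true in all coherent extensions of $Y$, then $Y\rs\zeta\Vdash P$.}

Otherwise, by (d) and (a) at $\zeta$, $P$ is false in a total coherent extension of $Y\rs\zeta$, and $\mathrm{(a)}_\xi$ gives a contradiction. It follows that for any coherent $\xi$-diagram $Y$ and $P$ about $Y\rs\zeta$, we have $Y\Vdash P$ if and only if $Y\rs\zeta\Vdash P$.

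\item[(f)] \emph{Let $\zeta<\xi$ and assume $\mathrm{(a)}_\xi$, $\mathrm{(a)}_\zeta$. If the $\zeta$-reducts of two countable coherent $\xi$-diagrams have a common coherent extension, then the diagrams have countable coherent extensions with the same $\zeta$-reduct.}

Indeed, we may take the common extension countable, and then total. Apply $\mathrm{(a)}_\xi$ twice, and restrict to a countable set of reals that contains both diagrams' reals and is closed under computability in both results.
\end{enumerate}

Now fix $\xi$ and assume Theorem \ref{amal} at all lower levels.

\subsubsection{The canonical extension}
Let $Y,V$ be countable coherent $\xi$-diagrams, let $\eta<\xi$, and let $H$ be a total coherent $\eta$-diagram extending $Y\rs\eta$ and $V\rs\eta$. A \emph{conflict at $\eta$} consists of items $y$ of $Y\rs\eta$ and $t$ of $V\rs\eta$ such that $Y(y)\neq V(t)$, although $y=t$ or $H\Vdash y\equiv t$.

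Suppose there is no conflict. Call an item of $H$ \emph{old} if it has level below $\eta$ or is an item of $Y$ or $V$. Old items already have an unambiguous value. Give each remaining item $u$ of level $\eta$ the following value:
\begin{enumerate}
\item[(i)] the value of $s$, if $H\Vdash u\equiv s$ for some old $s$;
\item[(ii)] otherwise, the least $n$ such that $H\nVdash\No(u,n)$.
\end{enumerate}

\begin{lem}\label{step}
This defines a total coherent $(\eta+1)$-diagram.
\end{lem}
\begin{proof}
We first check that the old values respect all assertions about old items that are forced by $H$. For items of $Y$, or items of $V$, this follows from coherence and locality. For items of level below $\eta$, it follows from (e) and the coherence of $H$. For one item of $Y$ and one of $V$, it holds because there is no conflict. The remaining case is $H\Vdash s\equiv s'$, where $s$ has level $\eta$ and belongs to $Y$, say, while $s'$ has lower level. By $\mathrm{(c)}_\eta$, $H\Vdash s\equiv c$ for an item $c$ of $Y$ of lower level. By the previous cases and (d), the items $s,c,s'$ all have the same value.

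Hence (i) is unambiguous. The number in (ii) exists: otherwise every $\No(u,n)$ is true in $H$, and $F^H_u$ is a total functional without a solution. Finally, by (d), two items that are forced equal either both have the value of an old item to which they are forced equal, or both fall under (ii) with the same $n$. Likewise, every forced $\No(u,n)$ is respected.
\end{proof}

Starting from the total $0$-diagram, we iterate this step and take unions at limits. If there is no conflict below $\zeta\leq\xi$, we obtain a total coherent $\zeta$-diagram $H_\zeta(Y,V)$. \emph{This diagram depends only on $Y\rs\zeta$ and $V\rs\zeta$.} When $Y=V$, there is never a conflict. Starting the iteration from $U$ therefore proves $\mathrm{(a)}_\xi$, so (e) and (f) are now available at $\xi$.

The construction is absolute for transitive models of a sufficiently large fragment of $\ZFC$ containing codes for $Y$ and $V$. Indeed, by $\mathrm{(c)}_\eta$ it suffices in (i) to search through the old items of $Y$, $V$, and $\gen u_H$. Kleene computations in a type two functional are absolute, and forcing $P$ is a $\Pi^1_1$-property of a code for $\gen P_H$. By induction on $\eta$, the construction inside the model is thus the restriction of the real one.

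\subsubsection{Generic diagrams}
Fix a countable coherent $\xi$-diagram $Y$ and $X=\gen z_Y$. A \emph{chain} is a finite or infinite sequence of codes for coherent $\xi$-diagrams $V_0\subseteq V_1\subseteq\cdots$. A \emph{condition} is a non-empty $X$-analytic set of chains of one fixed finite length, all beginning in $\Ext(X)$. A chain \emph{lies in} $p$ if it has an initial segment in $p$, and $q\leq p$ means that every member of $q$ lies in $p$.

There are countably many conditions. Let $\mathfrak M$ be the transitive collapse of a countable elementary submodel of a sufficiently large initial segment of the universe, containing $z$ and a code for $Y$. We regard our partial ordering as a member of $\mathfrak M$ via indices. An $\mathfrak M$-generic filter determines an infinite chain lying in all its conditions. Indeed, density fixes the chain digit by digit, and whenever a condition in the filter is contained in the projection of $[T]$ for a tree $T\in|X|$, density also fixes a witnessing branch of $T$ digit by digit.

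Conversely, if an infinite chain lies in a member of every dense set in $\mathfrak M$, then the conditions in which it lies form a generic filter. We call such chains \emph{generic}. The union of a generic chain is a countable coherent extension of $X$.

The next lemma says that a generic diagram shares a functional with $Y$ only if that functional already has a program in $X$.

\begin{lem}\label{key}
Let $V$ be the union of a generic chain, let $\zeta<\xi$, and let $y$ be an item of $Y\rs\zeta$ and $t$ an item of $V$. Suppose that
\begin{equation}\label{match}
H=H_\zeta(Y,V)\text{ exists, and }F^V_t\text{ and }F^H_y\text{ are defined and equal on }|V|.
\end{equation}
Then $X$ has an item $c$ of level $\zeta$ such that $t\equiv c$ is true in all coherent extensions of $V$.
\end{lem}
\begin{proof}
Say the real in $t$ is entry $j$ of the $i$-th code in the chain. For any chain $\vec v$ of length greater than $i$, let $t(\vec v)$ be the item of the same level given by that entry. By absoluteness and the forcing theorem, our chain lies in a condition $p$, of length greater than $i$, such that \eqref{match} holds for every generic chain $\vec v$ lying in $p$, with $t(\vec v)$ in place of $t$.

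Say that two finite chains $\vec v,\vec w$, possibly equal, \emph{clash} if their last terms have countable coherent extensions $W_1,W_2$ with $W_1\rs\zeta=W_2\rs\zeta$, such that $F^{W_1}_{t(\vec v)}$ and $F^{W_2}_{t(\vec w)}$ are not one and the same total function on $|W_1|$. This is a $\Sigma^1_1$-relation.

\smallskip\noindent\emph{Claim 1.} No two members of $p$ clash.

\smallskip\noindent\emph{Proof of Claim 1.}
A \emph{pair condition} is a non-empty $X$-analytic set of pairs of chains of one fixed length, both beginning in $\Ext(X)$, whose last terms have the same $\zeta$-reduct. Order these as before. A sufficiently generic filter yields a pair of infinite chains, lying in all its members, whose unions $V^1,V^2$ have the same $\zeta$-reduct.

We show that both chains are generic. Let $r$ be a pair condition of length $m$ and let $\mathcal D\in\mathfrak M$ be a dense set of conditions. Let $r^*$ consist of the chains beginning in $\Ext(X)$ that belong to the first projection of every approximation to $r$. This is a condition, so there is $q\leq r^*$ in $\mathcal D$. By the definition of $r^*$, every approximation to
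\[
\{(\vec v,\vec w):\vec v\in q\wedge(\vec v\rs m,\vec w)\in r\}
\]
is non-empty. By Lemma \ref{compact}, this set has a member $(\vec v,\vec w)$. The $\zeta$-reduct of the last term of $\vec v$ extends that of the last term of $\vec w$. By (f), we can prolong both chains to length one more than that of $q$, so that their last terms have the same $\zeta$-reduct. The set of all pairs obtained in this way is a pair condition below $r$ whose first coordinates lie in $q$. By density, the first chain is generic, and by symmetry so is the second.

Suppose two members of $p$ clash. The pairs $(\vec v*W_1,\vec w*W_2)$ witnessing a clash between members of $p$ then form a pair condition. Take a sufficiently generic pair lying in it. Both chains are generic and lie in $p$, and $H_\zeta(Y,V^1)=H_\zeta(Y,V^2)$ because $V^1\rs\zeta=V^2\rs\zeta$. By \eqref{match}, the two items define the same total function on $|V^1|$. This contradicts the clash and proves Claim 1.

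\smallskip
Apply Lemma \ref{compact} to the empty set of clashing pairs in $p\times p$. We obtain an analytic set $A\supseteq p$ of chains, with a code $a\in|X|$, no two members of which clash. An \emph{$A$-pair} is a pair $(\vec w,W')$, where $\vec w\in A$ and $W'$ is a countable coherent extension of the last term of $\vec w$.

Let $c$ be the item of level $\zeta$, with parameter $a$, given by the following algorithm. On input $g$ and with oracle $U$, use (K3) to find a number $n$ and an index computing a piece $d\subseteq U$ from $U,\exists^2,a,g$, such that
\begin{equation}\label{search}
F^{W'}_{t(\vec w)}(g)=n\text{ for all $A$-pairs $(\vec w,W')$ with $d\subseteq W'\rs\zeta$ and $g\in|W'|$.}
\end{equation}
Then output $n$. The search is legitimate because \eqref{search} is $\Pi^1_1$ in $a,d,g$.

\smallskip\noindent\emph{Claim 2.} If $(\vec v,W)$ is an $A$-pair with $a\in|W|$, then $t(\vec v)\equiv c$ is true in $W$.

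\smallskip\noindent\emph{Proof of Claim 2.}
Let $g\in|W|$. As $\vec v$ does not clash with itself, $n=F^W_{t(\vec v)}(g)$ is defined. If $F^W_c(g)$ is defined, it equals $n$, by \eqref{search} applied to $(\vec v,W)$. Suppose it is undefined, and put $X'=\gen{a,g}_{W\rs\zeta}$. Let $S$ be the set of codes for reducts $W'\rs\zeta$, where $(\vec w,W')$ is an $A$-pair with $g\in|W'|$ in which $F^{W'}_{t(\vec w)}(g)=n$ fails. Then $S$ is $\Sigma^1_1(a,g)$. Since the search fails, $S$ meets every approximation to $\Ext(X')$, so $S\cap\Ext(X')\neq\emptyset$ by Lemma \ref{compact}. By $\mathrm{(b)}_\zeta$, some such $W'\rs\zeta$ has a common coherent extension with $W\rs\zeta$. By (f), the corresponding $\vec w$ clashes with $\vec v$. This contradiction proves Claim 2.

\smallskip
Our generic chain has an initial segment in $A$, and $a\in|V|$. By Claim 2, $t\equiv c$ is true in all countable coherent extensions of $V$, and hence in all coherent extensions.
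\end{proof}

\subsubsection{Completing the induction}
\begin{proof}[Proof of Theorem \ref{amal}]
Part $\mathrm{(a)}_\xi$ was proved above. For $\xi=0$ the rest is trivial, so let $\xi>0$. With $Y$ and $X$ as above, let $V$ be the union of any generic chain. We show that no conflict arises.

First let $x\in|V|\cap|Y|$, and let $t=y$ be the item of level $0$ computing $g\mapsto x(g(0))$. Lemma \ref{key} with $\zeta=0$ shows that $x$ is computable in $\exists^2$ and a member of $|X|$, so $x\in|X|$. Since $Y$ and $V$ both extend $X$, there is no conflict with $y=t$.

Next let $\zeta<\xi$, and suppose $H_\zeta(Y,V)$ exists and forces $y\equiv t$ for items $y$ of $Y\rs\zeta$ and $t$ of $V\rs\zeta$. Then \eqref{match} holds, and Lemma \ref{key} provides $c$. By (e), $V\rs\zeta\Vdash t\equiv c$. By locality and transitivity at level $\zeta$, also $Y\rs\zeta\Vdash y\equiv c$. Hence
\[
V(t)=V(c)=X(c)=Y(c)=Y(y).
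\]
Thus $H_\xi(Y,V)$ exists. Choosing the chain to lie in $Q$ proves $\mathrm{(b)}_\xi$.

For $\mathrm{(c)}_\xi$, we may assume by locality that $Y$ is countable. Take $X=\gen s_Y$ and $V$ as above. The assertion $s\equiv y$ is true in $H_\xi(Y,V)$, so \eqref{match} holds with $t=s$. Lemma \ref{key} and (d) give an item $c$ of $X$ of level $\zeta$ with $V\Vdash s\equiv c$. By locality, $Y\Vdash s\equiv c$.
\end{proof}

\begin{cor}\label{global}
Every countable coherent $\xi$-diagram extends to a countable model.
\end{cor}
\begin{proof}
Let $Y$ be countable and coherent, and let $\eta<\xi$. If $Y\rs\eta\nVdash P$, then by (e) $P$ is false in a countable coherent extension of $Y$, and it stays false in further extensions. By bookkeeping, we obtain an increasing sequence of countable coherent diagrams in which this is eventually done for every assertion that appears. Let $W$ be its union. An assertion about $W\rs\eta$ that is true in $W$ is then forced by $W\rs\eta$, and is respected because $W$ is coherent.
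\end{proof}

\section{Pincherle realisers in computability theory}\label{realisers}
We now prove Theorems \ref{basis} and \ref{main}. Fix $R$ and $B$ as in the former.

\subsection{Coherent diagrams that compute little}
\begin{lem}\label{low}
For every well-founded $\alpha$, there is a countable coherent $\alpha$-diagram $Y$ such that no member of $B$ is computable in $Y$ and $\exists^2$.
\end{lem}
\begin{proof}
Consider a sufficiently large finite fragment of $\ZFC$, together with the true sentences `$R$ is a numerical problem' and `$B$ has no hyperarithmetical member'. By reflection and (D2), this theory has a countable $\omega$-model $N$ with $\mathcal O\notin N$. The ordinal $\omega_1^{\mathrm{CK}}$ of $N$ is non-standard, since otherwise $N$ would define $\mathcal O$ correctly. Fix a non-standard ordinal $\gamma$ that is computable in the sense of $N$.

By Lemma \ref{sigma}, there are trees $T(\eta,d,P)$, uniformly computable in their arguments, such that for $\eta\leq\alpha$ the tree is well-founded exactly when $P$ is true in all countable coherent $\eta$-diagrams containing the piece $d$ and the items of $P$.

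\smallskip
\emph{We first work inside $N$.} Let $H$ be a total $\Delta^1_1$ $\eta$-diagram and let $\delta\leq\gamma$. Call an assertion $P$ about $H$ \emph{$\delta$-derivable} if $T(\eta,d,P)$ has rank below $\delta$ for some piece $d\subseteq H$. Let $\sim$ be the equivalence relation on items generated by the $\delta$-derivable equalities. Say that $n$ is \emph{excluded} for $u$ if there is $t\sim u$ such that either $\No(t,n)$ is $\delta$-derivable, or $t$ has level below $\eta$ and $H(t)\neq n$. These relations are $\Sigma^1_1$, uniformly in $\eta$, an index for $H$, and a notation for $\delta$. Call $\delta$ \emph{sound} for $H$ if
\begin{enumerate}
\item[(1)] every $\delta$-derivable assertion is true in $H$, and
\item[(2)] $H(s)$ is not excluded for $s$, whenever $s$ has level below $\eta$.
\end{enumerate}
Soundness holds for $0$, and is preserved downwards and at limits. Hence there is a largest sound ordinal not exceeding any given $\delta\leq\gamma$.

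\smallskip\noindent\emph{Claim.} If $\delta$ is sound for $H$, we can effectively find a total $\Delta^1_1$ $(\eta+1)$-diagram with reduct $H$ that respects all $\delta$-derivable assertions.

\smallskip\noindent\emph{Proof of the Claim.}
For every item $u$, some number is not excluded. If the class of $u$ has a member of level below $\eta$, this follows from (2). Otherwise, if any number is excluded at all, then by (1) all members of the class define the same total functional. It has a solution, which by (1) is not excluded.

The sets $P_n=\{u:n\text{ is not excluded for }u\}$ are thus $\sim$-invariant, uniformly $\Pi^1_1$, and cover all items. By (D1), there are uniformly $\Delta^1_1$ sets $D_n^0\subseteq P_n$ that still cover. The $\sim$-saturation of $D^k_n$ is a $\Sigma^1_1$-subset of $P_n$, so (D1) effectively yields a $\Delta^1_1$-set $D_n^{k+1}$ between the two. Then $D_n=\bigcup_kD_n^k\subseteq P_n$ is invariant. Let $h(u)$ be the least $n$ with $u\in D_n$. The function $h$ is $\Delta^1_1$ and invariant, and $h(u)$ is never excluded for $u$. In particular $h$ agrees with $H$ below level $\eta$. This proves the Claim.

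\smallskip
Still inside $N$, we build a total $\alpha$-diagram $H$. Start with $\delta=\gamma$, and apply the Claim by effective transfinite recursion for as long as $\delta$ is sound. At the first $\eta<\alpha$ where it is not sound for $H\rs\eta$, replace $\delta$ by the largest smaller ordinal that is, and start a new effective recursion from there. Since $\delta$ decreases, there are only finitely many restarts. Hence $H$ is $\Delta^1_1$.

\smallskip
\emph{We now work outside $N$.} Let $Y$ be the function $H$ on the reals of $N$. By induction on computations, any terminating computation from $Y\rs\eta$, $\exists^2$, and reals of $N$ also terminates in $N$, with the same value. Thus $Y$ is a countable diagram. As $R$ is upward absolute, it also follows that any assertion true in $Y\rs\eta$ is true in $H\rs\eta$ according to $N$.

We show by induction on $\eta\leq\alpha$ that $Y\rs\eta$ is coherent and that all ordinals $\delta$ used below $\eta$ are non-standard. The case $\eta=0$ and the limit case are immediate. Assume the statement for $\eta<\alpha$. A tree in $N$ is really well-founded exactly when it has a standard rank in $N$. Therefore
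\begin{equation}\label{standard}
Y\rs\eta\Vdash P\iff P\text{ is $\delta$-derivable over $H\rs\eta$ for some standard }\delta.
\end{equation}
Here the forward direction is Lemma \ref{compact}, applied to the members of $\Ext(\gen P_{Y\rs\eta})$ in which $P$ is false. The backward direction is (d).

By \eqref{standard}, every standard $\delta$ is sound for $H\rs\eta$. Indeed, (1) holds because forced assertions are true in the coherent diagram $Y\rs\eta$, while (2) follows from (d), (e), and coherence. The ordinal used at level $\eta$ is the largest sound one not exceeding a non-standard ordinal, so it is non-standard. By \eqref{standard} and the Claim, $Y\rs(\eta+1)$ respects everything forced by $Y\rs\eta$. This completes the induction.

Finally, let $x$ be computable in $Y$ and $\exists^2$. In $N$, it is computable in $\exists^2$ and a $\Delta^1_1$-functional, hence hyperarithmetical by (K2). So $N$ satisfies $x\notin B$. This is a $\Sigma^1_1$-statement, and is therefore true.
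\end{proof}

\subsection{From models to realisers}
A second overspill argument lets us capture computations of all ranks at once.

\begin{proof}[Proof of Theorem \ref{basis}]
Consider the set of levels $\alpha$ for which some countable $\alpha$-diagram $W$ is a model and computes, with $\exists^2$, no member of $B$. Every real so computed is listed in a code for $W$, so this set is $\Sigma^1_1$ by (K2). It contains all well-founded levels by Lemma \ref{low}, Corollary \ref{global}, and (K1). By (D3), it contains an ill-founded $\alpha$. Fix a corresponding $W$.

For total $F$, put $\Phi(F)=W(s)$ if $s$ is an item of level below $\alpha$ such that $F_s^W$ is the restriction of $F$ to $|W|$. If there is no such item, let $\Phi(F)$ be the least solution for $F$. Since $W$ is a model, $W(s)$ does not depend on the choice of $s$, and is a solution for $F^W_s$, hence for $F$. Thus $\Phi$ is a realiser.

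By the recursion theorem, we define a computable function $\rho$ such that $\rho(e,\eta)$ imitates, with oracles $W\rs\eta$ and $\exists^2$, the algorithm $e$ with oracles $\Phi$ and $\exists^2$. All schemes are copied, with $\rho(\cdot,\eta)$ applied to the indices of subcomputations, except for
\begin{equation}\label{call}
\{e\}(\Phi,\exists^2,\vec f,\vec a)=\Phi\big(\lambda g.\{d\}(\Phi,\exists^2,g,\vec f,\vec a)\big).
\end{equation}
In this case, for $\zeta<\eta$ let $s_\zeta$ be the item of level $\zeta$ for the program
\[
g\mapsto\{\rho(d,\zeta)\}(W\rs\zeta,\exists^2,g,\vec f,\vec a).
\]
Using $\exists^2$, the algorithm $\rho(e,\eta)$ outputs $m$ if $W(s_\zeta)=m$ for all $\zeta$ in a non-empty final segment of the levels below $\eta$. It outputs $0$ if there is no such $m$.

We claim that for all $\vec f$ from $|W|$ and \emph{all ill-founded} $\eta<\alpha$,
\[
\{e\}(\Phi,\exists^2,\vec f,\vec a)=m\ \Longrightarrow\ \{\rho(e,\eta)\}(W\rs\eta,\exists^2,\vec f,\vec a)=m.
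\]
This is proved by induction on the computation on the left, and only \eqref{call} needs an argument. Let $F$ be the total functional to which $\Phi$ is applied. For every ill-founded $\zeta<\eta$, the induction hypothesis says that $F^W_{s_\zeta}$ is the restriction of $F$ to $|W|$, so $W(s_\zeta)=\Phi(F)$. These $\zeta$ form a non-empty final segment of the levels below $\eta$, and the claim follows.

Hence every real computable in $\Phi$ and $\exists^2$ is computable in $W$ and $\exists^2$, and so lies outside $B$.
\end{proof}

\subsection{Realisers without sub-coverings}
Coverings without hyperarithmetical finite sub-coverings go back to \cite{NS1,NS2}; see also \cite{BDG}. We include a construction for completeness.

\begin{proof}[Proof of Theorem \ref{main}]
View $f\in C$ as a sequence of sets $f_a=\{n:f(\langle a,n\rangle)=1\}$. Call $a$ an \emph{error} of $f$ if $f_a$ differs from the Turing jump of $\{\langle b,n\rangle:b\prec a\wedge n\in f_b\}$. A jump hierarchy along $\prec$ is an $f$ without errors. If $f$ has a $\prec$-least error $a$, and $n$ is the least point of difference there, put $G_0(f)=\langle a,n\rangle+1$. Otherwise put $G_0(f)=0$. This functional is arithmetical.

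Let $f^*\in C$ have no errors in the well-founded part of $\prec$. Any such sequence computes every hyperarithmetical set, and so is not hyperarithmetical. A hyperarithmetical $f$ therefore has a least error $a$, which lies in the well-founded part. Then $f_b=f^*_b$ for all $b\prec a$, so $f$ and $f^*$ differ at $G_0(f)-1$. Thus $f^*\notin[\overline fG_0(f)]$, and $G_0$ has no hyperarithmetical finite sub-covering.

Let $B$ be the set of reals coding a finite sub-covering for $G_0$, a jump hierarchy along $\prec$, or an infinite descending sequence in $\prec$. It is arithmetical and has no hyperarithmetical member. Let $R((f_i)_i,h,n)$ say that $n$ codes binary strings $\sigma_0,\dots,\sigma_k$ with $C=\bigcup_{i\leq k}[\sigma_i]$, where $f_i\in C$ and $\sigma_i=\overline{f_i}h(i)$ for $i\leq k$. By compactness of $C$, this is a numerical problem.

Let $\Phi$ be given by Theorem \ref{basis}. Put $\theta_0(G)=\Phi(\lambda f.G(\min(f,1)))$, and let $M_0(G)$ be the length of the longest string in $\theta_0(G)$. No member of $B$ is computable in $\theta_0$ and $\exists^2$. If a special fan functional $\Theta$ were so computable, then $\Theta(G_0)\in B$ would be too.
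\end{proof}

Both theorems relativise to any real $z$, by adding $z$ as a parameter throughout. Under the continuum hypothesis, one realiser can handle all $z$.

\begin{cor}\label{CH}
Assume the continuum hypothesis. There is a weak Heine-Borel realiser, and hence a PR, that computes no special fan functional from $\exists^2$ and any real.
\end{cor}
\begin{proof}
Use $R$ from the previous proof and list the reals as $(z_\nu)_{\nu<\omega_1}$. We build a well-ordered list of pairs $(\varphi,n)$, where $\varphi$ is a countable partial functional with solution $n$, appending countably many pairs at each stage. In the end, $\Psi(F)$ is the $n$ from the first pair with $\varphi\subseteq F$, or the least solution for $F$ if there is no such pair.

At stage $\nu$, let $z$ code $z_\nu$ and the list so far. Take $\Phi^z$ and $G_0^z$ from the previous proof, relativised to $z$. Let $\Psi_\nu$ follow the current list where it applies, and $\Phi^z$ elsewhere. Then $\Psi_\nu$ is a realiser computable in $\Phi^z,z,\exists^2$. Take a countable elementary submodel of a large initial segment of the universe containing $\Psi_\nu$ and $z$, and let $Z$ be its set of reals. Append $(F\rs Z,\Psi_\nu(F))$ for every total $F$ in this submodel. By elementarity, these are pairs of the required kind, with distinct first components.

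The domains of all earlier pairs lie in $Z$. Hence $\Psi(F')=\Psi_\nu(F)$ whenever $F'$ agrees on $Z$ with such an $F$. By induction, every terminating computation from $\Psi$, $\exists^2$, and members of $Z$ has the same value with $\Psi_\nu$ in place of $\Psi$. Here elementarity ensures that a $\Psi_\nu$-program with parameters in $Z$ is total once it is total on $Z$. So $\Psi,z,\exists^2$ compute no finite sub-covering for $G_0^z$, and $\Psi,z_\nu,\exists^2$ compute no special fan functional.
\end{proof}

\begin{rem}[Optimality]\label{sharp}
First of all, $\Pi^1_1$ cannot be replaced by $\Sigma^1_1$ in Theorem \ref{basis}. The non-hyperarithmetical reals form a $\Sigma^1_1$-set, and by the Extension Theorem of \cite[\S3.1]{NS3}, every PR computes such a real given $\exists^2$. Secondly, the restriction to numerical outputs is essential: the specification of $\Theta$ is as in Definition \ref{problem} except that it asks for reals, and $\Theta(G_0)$ always lies in an arithmetical set without hyperarithmetical members. Thirdly, by \cite[\S6]{No}, $\exists^2$ cannot be replaced by the Suslin functional in Theorem \ref{main}. Finally, we do not know whether Corollary \ref{CH} holds without the continuum hypothesis, which is used nowhere else in this paper.
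\end{rem}

\begin{thebibliography}{99}
\bibitem{AK} P.-E. Angl\`es d'Auriac and T. Kihara, \emph{A comparison of various analytic choice principles}, arXiv:1907.02769.
\bibitem{BDG} J. M. Barrett, R. G. Downey, and N. Greenberg, \emph{Cousin's lemma in second-order arithmetic}, arXiv:2105.02975.
\bibitem{Ba} J. Barwise, \emph{Admissible sets and structures}, Springer, 1975.
\bibitem{Goh} J. L. Goh, \emph{Some computability-theoretic reductions between principles around $\ATR_0$}, arXiv:1905.06868.
\bibitem{HKL} L. Harrington, A. S. Kechris, and A. Louveau, \emph{A Glimm-Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.
\bibitem{Ha} J. Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.
\bibitem{LN} J. Longley and D. Normann, \emph{Higher-order computability}, Springer, 2015.
\bibitem{Mi} A. W. Miller, \emph{Descriptive set theory and forcing}, Lecture Notes in Logic 4, Springer, 1995.
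\bibitem{Mo} Y. N. Moschovakis, \emph{Descriptive set theory}, 2nd ed., Amer. Math. Soc., 2009.
\bibitem{No} D. Normann, \emph{Computability and non-monotone induction}, arXiv:2006.03389.
\bibitem{NS1} D. Normann and S. Sanders, \emph{Nonstandard Analysis, Computability Theory, and their connections}, J. Symb. Log. \textbf{84} (2019), 1422--1465.
\bibitem{NS2} D. Normann and S. Sanders, \emph{The strength of compactness in Computability Theory and Nonstandard Analysis}, Ann. Pure Appl. Logic \textbf{170} (2019), no. 11; arXiv:1801.08172.
\bibitem{NS3} D. Normann and S. Sanders, \emph{Pincherle's theorem in Reverse Mathematics and computability theory}, Ann. Pure Appl. Logic \textbf{171} (2020); arXiv:1808.09783.
\bibitem{Sa} G. E. Sacks, \emph{Higher recursion theory}, Springer, 1990.
\end{thebibliography}
\end{document}
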